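# Uniqueness and stability of the frozen planet orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranzini, Canneori and Terracini proved that frozen planet orbits exist for a class of collinear two-electron atoms. We weaken their hypotheses. We also prove that the orbit is unique and nondegenerate under a condition satisfied by all their power-law potentials. For Coulomb forces with any nuclear charge $Z>1$, uniqueness holds without a symmetry assumption, and the orbit continues to collision-free planar orbits with nonzero angular momentum. The orbit is linearly stable, also against non-collinear perturbations, for $1<Z\le 3$, which includes helium. It is unstable for large $Z$. No computer assistance is used.

## 1. Introduction

Two electrons at positions $0<x<y$, with the nucleus at the origin, move according to
$$
\ddot x=-F(x)-G(r),\qquad \ddot y=-F(y)+G(r),\qquad r=y-x. \tag{1}
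$$
The *Coulomb case* is $F(s)=Z/s^2$, $G(s)=1/s^2$, and helium is $Z=2$. As in [1], a *frozen planet orbit of period $2T$* is a solution on $[0,T)$ with
$$
\dot x(0)=\dot y(0)=0,\qquad x(T^-)=0,\qquad \dot y(T^-)=0 .
$$
Reflection in time extends it to a periodic motion with one collision per period.

### Previous results

Richter and Wintgen [7] found the helium orbit numerically and observed that it is stable; see also [9]. Cieliebak, Frauenfelder and Volkov proved its existence [3] and showed that the *signed* count of such orbits is one [4]. Zhao [10] obtained both facts by shooting. Uniqueness and nondegeneracy are known for a different model, in which the electrons interact only through their mean positions [4, 5]. The introduction of [4] leaves even the signed count open when the time symmetry is dropped.

The main theorem of Baranzini, Canneori and Terracini [1] gives existence for every $T$ when $F=-f'$ and $G=-g'$, under the following assumptions. The $C^2$ potentials $f,g$ are convex, decrease to $0$ at infinity, and satisfy
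$$
sf'+\alpha f\ge0,\qquad sg'+\alpha g\le 0,\qquad 0<g(\bar s)<f(\bar s) \tag{2}
$$
for some $\alpha\in(0,2)$ and $\bar s>0$.

In [2] the same authors extend existence to $n$ electrons, again under homogeneity inequalities. They expect the orbits to be isolated. They also pose the problem of continuing them to symmetric planar orbits with nonzero angular momentum, as Hénon [6] did for Schubart's orbit.

To my knowledge, neither uniqueness, nondegeneracy nor stability has been proved for (1), even for helium.

### New results

Consider the following hypotheses.

* **(H1)** $F,G\in C^1((0,\infty))$ are nonincreasing, $F>0$ and $G\ge0$.
* **(H2)** $\int_0^1G=\infty$, and for each $R>0$ there is $s>0$ with $G(s)<F(s+R)$.
* **(H3)** $G>0$, and $G'(r)/G(r)<F'(s)/F(s)$ whenever $0<r<s$.

**Theorem A.** *Assume (H1) and let $T>0$.*

1. *Under (H2), a frozen planet orbit of period $2T$ exists.*
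2. *Under (H3), there is at most one. It is a nondegenerate solution of the shooting problem, in the sense of Proposition 4.*

Part 1 contains the main theorem of [1]. Indeed, the assumptions of [1] give (H1), and (2) says that $s^\alpha f$ is nondecreasing and $s^\alpha g$ is nonincreasing. Hence $g(0^+)=\infty$. Moreover, $\int_s^\infty (F(\cdot+R)-G)=f(s+R)-g(s)>0$ for large $s$. So (H2) holds.

All three hypotheses hold for $F=Zs^{-p}$, $G=s^{-q}$ with $q\ge p\ge0$ and $q\geq1$, provided $Z>1$ when $p=q$. This covers every power law in [1], as well as logarithmic and strong-force potentials. The hypotheses of [1] alone do not imply uniqueness (Remark 5).

The remaining results concern the Coulomb case. The planar problem has Hamiltonian
$$
\mathcal H=\sum_{i=1}^2\Big(\frac{|p_i|^2}2-\frac Z{|q_i|}\Big)+\frac1{|q_1-q_2|},\qquad q_i,p_i\in\mathbb C .
$$
We use the Levi-Civita variables $q_1=z^2$, $p_1=\eta/(2\bar z)$, with $(z,\eta)$ identified with $(-z,-\eta)$. The function $|z|^2(\mathcal H-E)$ is real analytic across $z=0$. Its Hamiltonian flow on its zero set is the *regularized flow* at energy $E$. On collinear motions, regularization is elastic reflection at the nucleus.

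**Theorem B.** *For every $Z>1$ and $E<0$, the regularized collinear problem (1) has, up to time shift, exactly one periodic orbit of energy $E$ with one collision per period. It is a frozen planet orbit. There is no such orbit if $Z\le1$ or $E\ge0$.*

Call this orbit $\Gamma$. Fix the energy, set the angular momentum to zero, and divide by rotations. The planar Poincaré map of $\Gamma$ is then four-dimensional. Its linearization splits into a collinear block $M_\parallel$ and a transverse block $M_\perp$, both in $SL(2,\mathbb R)$. By scaling, their traces depend only on $Z$.

**Theorem C.**

1. *For every $Z>1$, both $\operatorname{tr}M_\parallel$ and $\operatorname{tr}M_\perp$ are less than $2$. In particular, neither block has the eigenvalue $1$.*
2. *For $1<Z\le3$, both traces lie in $(-2,2)$. Thus $\Gamma$ is elliptic and linearly stable.*
3. *For all sufficiently large $Z$, $\operatorname{tr}M_\perp<-2$.*
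4. *For almost every $Z\in(1,3]$, $\Gamma$ is orbitally Lyapunov stable in its collinear energy level.*

In $\mathbb R^3$ the variational equations only acquire a second copy of the transverse system, so no new multipliers appear. I do not claim that the bound $Z\le3$ is optimal, or that $Z=2$ belongs to the full-measure set in part 4.

The last theorem solves the continuation problem of [2] for two electrons.

**Theorem D.** *For every $Z>1$ and $E<0$, the orbit $\Gamma$ belongs to an analytic family of planar orbits $\Gamma_j$, $|j|<j_0$, with energy $E$ and angular momentum $j$. Each is periodic in a uniformly rotating frame and is invariant under a reflection combined with time reversal. For $j\ne0$ it has no collisions. For a dense set of $j$ it is periodic in the inertial frame.*

Shooting from rest is taken from [10], and the elementary monotonicity properties of the orbit appear in [1]. The main new tool is the Hardy-type inequality of Lemma 2, which leaves the second variation at most one nonpositive direction.

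## 2. The shooting map and its Jacobian

Assume (H1). A *fall* is a solution $q=(x,y)$ that starts at rest from $0<x_0<y_0$. Put $r_0=y_0-x_0$. Along a fall,
$$
\ddot x\le -F(x_0)<0,\qquad \ddot r=F(x)-F(y)+2G(r)\ge 2G(r)\ge0. \tag{3}
$$
Thus $y>r\ge r_0$, the acceleration $\ddot y$ is bounded, and $x$ reaches $0$ at a time
$$
\tau\le\sqrt{2x_0/F(x_0)}. \tag{4}
$$
Set $Y=y(\tau)$ and $V=\dot y(\tau)$. Frozen planet orbits of period $2T$ are exactly the falls with $\tau=T$ and $V=0$.

A *Jacobi field* is a solution $u=(u_1,u_2)$ of the linearized system $\ddot u=Hu$, that is,
$$
\ddot u_1=A_1u_1+B(u_2-u_1),\qquad \ddot u_2=A_2u_2-B(u_2-u_1). \tag{5}
$$
The coefficients $A_1=-F'(x)$, $A_2=-F'(y)$ and $B=-G'(r)$ are nonnegative.

**Lemma 1.** *Near the initial state of a fall, $\tau,Y,V$ are $C^1$ functions of the initial positions and velocities. Let $\hat\tau,\hat Y,\hat V$ be their derivatives in the direction of a Jacobi field $u$. As $t\uparrow\tau$,*
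$$
u_1/|\dot x|\to\hat\tau,\qquad u_2\to \hat Y-V\hat\tau,\qquad \dot u_2\to\hat V-\ddot y(\tau)\hat\tau. \tag{6}
$$
*If $\hat\tau=0$, then $u_1\to0$, and $u_1\dot u_1\le0$ along some sequence $t_n\uparrow\tau$.*

*Proof.* Let $f'=-F$ and $h=\dot x^2/2-f(x)$. On $0\le x\le x_0/2$, take $x$ as the independent variable. With $\chi=(2f(x)+2h)^{-1/2}$, the equations become
$$
\frac{dt}{dx}=-\chi,\quad \frac{dy}{dx}=-\chi\dot y,\quad \frac{d\dot y}{dx}=\chi\,\big(F(y)-G(y-x)\big),\quad\frac{dh}{dx}=-G(y-x).
$$
Near the trajectory, $\chi$ and $\partial_h\chi=-\chi^3$ are continuous up to $x=0$, whether or not $f(0^+)$ is finite. This gives $C^1$ dependence on the initial data, up to and including $x=0$.

The variations of $t,y,\dot y$ at fixed $x$ are $\hat t=u_1/|\dot x|$, $u_2+\dot y\hat t$ and $\dot u_2+\ddot y\hat t$. This proves (6).

We also have $d\hat t/dx=\chi^3\hat h$, where the variation $\hat h$ is bounded. Along the fall, $\chi=1/|\dot x|$ increases with $x$. So $\hat\tau=0$ implies $u_1=\hat t/\chi=O(x\chi^2)\to0$. Then $u_1^2$ cannot be strictly increasing near $\tau$, which gives the sequence $t_n$. ∎

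For $0<t<\tau$ and $u\in C^1([0,t],\mathbb R^2)$, the second variation of the action is
$$
Q_t(u)=\int_0^t\big(|\dot u|^2+u\cdot Hu\big)=\int_0^t\big(|\dot u|^2+A_1u_1^2+A_2u_2^2-B(u_2-u_1)^2\big).
$$

**Lemma 2.** *Assume $G>0$. Along a fall put $\phi(t)=2\int_0^tG(r)$. Write $\sigma=u_1+u_2$ and $\delta=u_2-u_1$. If $\delta(0)=0$, then*
$$
2Q_t(u)\ge\int_0^t\Big[\dot\sigma^2+\Big(\dot\delta-\frac{\dot\phi}{\phi}\delta\Big)^2\Big]+\frac{\dot\phi(t)}{\phi(t)}\delta(t)^2. \tag{7}
$$
*In particular, $Q_t(u)>0$ unless $u$ is a constant multiple of $(1,1)$.*

*Proof.* By (3), $0<\phi\le\dot r$ on $(0,\tau)$. Hence $\ddot\phi=-2B\dot r\le-2B\phi$. Jacobi's classical identity now gives
$$
\dot\delta^2-2B\delta^2\ \ge\ \dot\delta^2+\frac{\ddot\phi}{\phi}\delta^2=\Big(\dot\delta-\frac{\dot\phi}\phi\delta\Big)^2+\frac d{dt}\Big(\frac{\dot\phi}{\phi}\delta^2\Big).
$$
Since $A_1,A_2\ge0$, we have $2Q_t(u)\ge\int_0^t(\dot\sigma^2+\dot\delta^2-2B\delta^2)$. The boundary term at $0$ vanishes because $\delta=O(t)$ and $\phi\sim2G(r_0)t$. ∎

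Let $\mathbf n$ be the constant field $(0,1)$. Since $A_2$ and $B$ are continuous up to the collision, so is $Q_t(\mathbf n)=\int_0^t(A_2-B)$.

**Lemma 3.** *Under (H3), $Q_T(\mathbf n)<0$ on every frozen planet orbit.*

*Proof.* On the range of $y$, let $\mu(s)$ be the maximum of $-F'/F$ over $[s,\max y]$. This function is continuous and nonincreasing. For $t<T$ we have $r<y$, so (H3) gives
$$
-F'(y)/F(y)\le\mu(y)<-G'(r)/G(r).
$$
Therefore $B-A_2>\mu(y)(G(r)-F(y))=\mu(y)\ddot y$.

For smooth nonincreasing $\mu$, the conditions $\dot y(0)=\dot y(T)=0$ give $\int_0^T\mu(y)\ddot y=-\int_0^T\mu'(y)\dot y^2\ge0$. By uniform approximation, $\int_0^T\mu(y)\ddot y\geq0$ for our $\mu$ too. ∎

**Proposition 4.** *Under (H1) and (H3), every frozen planet orbit satisfies*
$$
D:=\det\frac{\partial(\tau,V)}{\partial(x_0,y_0)}<0 .
$$

*Proof.* Let $u$ be a Jacobi field with $\dot u(0)=0$, and put $\lambda=u_2(0)-u_1(0)$. Lemma 2 applies to $u-\lambda\mathbf n$, and integration by parts gives
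$$
Q_t(u-\lambda\mathbf n)=u(t)\cdot\dot u(t)-2\lambda\dot u_2(t)+\lambda^2Q_t(\mathbf n). \tag{8}
$$

*Step 1: $D\ne0$.* Suppose $\hat\tau=\hat V=0$. By Lemma 1, the upper limit of (8) along $t_n$ is at most $\lambda^2Q_T(\mathbf n)$. Lemmas 2 and 3 force $\lambda=0$, and each term on the right of (7) tends to zero. So $\sigma$ and $\delta/\phi$ are constant, and the boundary term shows that $\delta\equiv0$. Since $u_1\to0$, we get $u\equiv0$.

*Step 2: $D\le0$.* Fix $t<T$ with $Q_t(\mathbf n)<0$. Let $\mathcal K$ be the set of continuous symmetric matrix functions $H$ on $[0,t]$ whose quadratic form $Q_t$ has these two properties:

* $Q_t(\mathbf n)<0$;
* $Q_t(u)>0$ for all $u\ne0$ with $u_1(0)=u_2(0)$ and $u_1(t)=0$.

This set is convex. By Lemma 2 it contains the matrix of (5).

For $H\in\mathcal K$, consider the linear map $u(0)\mapsto(u_1(t),\dot u_2(t))$ on solutions of $\ddot u=Hu$ with $\dot u(0)=0$. By (8), an element of its kernel satisfies $Q_t(u-\lambda\mathbf n)=\lambda^2Q_t(\mathbf n)$, and hence vanishes. So the determinant of this map has constant sign on $\mathcal K$.

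For small $\varepsilon>0$, Poincaré's inequality gives $\operatorname{diag}(0,-\varepsilon^2)\in\mathcal K$. There the determinant is $-\varepsilon\sin\varepsilon t<0$. It is therefore negative for (5) as well. Divide it by $|\dot x(t)|$ and let $t\uparrow T$. By (6) the limit is $D$. ∎

## 3. Proof of Theorem A

**Existence.** Assume (H2), and parametrize falls by $(x_0,r_0)$. We need four estimates.

(a) By (4), there is $\xi_0>0$ such that $\tau<T$ whenever $x_0\le\xi_0$.

(b) While $x\ge1$, we have $\ddot x\ge-F(1)-G(r_0)$. So $\tau>T$ whenever $x_0>1+\frac12(F(1)+G(r_0))T^2$.

(c) *Let $R=1+F(1)T^2$, and choose $s_1$ with $G(s_1)<F(s_1+R)$. If $r_0=s_1$ and $\tau=T$, then $V<0$.*

Indeed, $G(s_1)<F(1)$, so (b) gives $x_0\le R$. Hence $\ddot y(0)<0$. As long as $y\le y_0$, we have $\ddot y\le G(r_0)-F(y_0)<0$. Thus $\ddot y<0$ throughout the fall.

(d) *If $r_0$ is sufficiently small and $\tau=T$, then $V>0$.*

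Fix $\varepsilon>0$ with $G(\varepsilon)(T/4)^2\ge\varepsilon$. By (3), $r(T/4)\ge\varepsilon$, and
$$
\dot r(T/4)^2\ge4\int_{r_0}^\varepsilon G\longrightarrow\infty\qquad\text{as } r_0\to0. \tag{9}
$$
Since $r$ is convex, for small $r_0$ we get $y\ge r\ge\xi_0/2$ on $[T/2,T]$. On $[0,T/2]$, concavity of $x$ and (a) give $y>x\ge\xi_0/2$. Put $M=F(\xi_0/2)$. If $V\le0$, then $\int_0^TG(r)\le\int_0^TF(y)\le MT$. By (3), $\dot r(T/4)\le 3MT$, which contradicts (9).

Choose $s_0<s_1$ small as in (d), and then $\xi_1$ large as in (b). Consider the map $(\tau-T,V)$ on the rectangle $[\xi_0,\xi_1]\times[s_0,s_1]$, with centre $(\xi_*,s_*)$. First deform its second component linearly to $s_*-r_0$. Then deform its first component linearly to $x_0-\xi_*$. By (a)–(d), no zero meets the boundary. The Brouwer degree is therefore $-1$, and a zero exists.

**Uniqueness.** Assume (H3), and suppose there are two orbits of period $2T$. Choose an interval $[\varepsilon,S]$, with $\varepsilon>0$, containing all their values of $r$ and $y$. We modify the forces without changing $F$ on $(0,S]$ or $G$ on $[\varepsilon,S]$:

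* Multiply $-F'/F$ by a continuous cutoff with values in $[0,1]$ that equals $1$ on $(0,S]$ and vanishes near infinity.
* Add to $-G'/G$ a continuous nonnegative function that vanishes on $[\varepsilon,S]$ and equals $1/s$ near $0$ and near infinity.

Both orbits persist, and so do (H1) and (H3). Now $\int_0^1G=\infty$, $\inf F>0$ and $G(\infty)=0$. Thus (H2) holds, and (c) applies to every large $s_1$.

We may therefore take the rectangle so large that its interior contains the initial data of both orbits. By Proposition 4, every zero is nondegenerate with local degree $-1$. The total degree is $-1$, so there is only one zero. This is a contradiction. ∎

**Remark 5.** Some assumption beyond those of [1] is needed for uniqueness. Let $g=1/s$ and $f=(1+\varepsilon\psi(s))/s$, where $\psi$ is smooth and nondecreasing, equals $1$ on $(0,1]$, and equals $3$ on $[2,\infty)$. For small $\varepsilon>0$, the hypotheses of [1] hold with $\alpha=1$. The function $G-F=\varepsilon(\psi/s)'$ is negative at $s_1=1$ and positive at some $s_2\in(1,2)$.

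Consider falls with $r_0=s_i$ and $\tau=T\to0$. Estimate (b), with $1$ replaced by an arbitrarily small level, gives $x_0\to0$. Hence $V/T\to G(s_i)-F(s_i)$. For small $T$, the degree argument yields one orbit with $r_0<s_1$ and another with $s_1<r_0<s_2$.

## 4. The Coulomb case: symmetry and shape

From now on $F=Z/s^2$ and $G=1/s^2$. Put $\rho=x/y$ and $\ell=x\dot y-y\dot x$. Between collisions,
$$
\dot\rho=-\frac{\ell}{y^2},\qquad \dot\ell=\frac{\Phi(\rho)}y,\qquad \Phi(\rho)=Z(\rho^{-2}-\rho)+\frac{1+\rho}{(1-\rho)^2}>0. \tag{10}
$$
Where $\ell\neq0$ we may use $\rho$ as the independent variable. Direct differentiation gives
$$
\frac{d}{d\rho}\frac{\ell^2}2=-y\,\Phi(\rho),\qquad 
\frac d{d\rho}\Big[\frac{\dot y^2}2+\frac{(1-\rho)^{-2}-Z}{y}\Big]=\frac{2}{y(1-\rho)^3}. \tag{11}
$$

### Proof of Theorem B

If $Z\le1$, then $\ddot y>0$ between collisions, so there is no periodic orbit. Let $Z>1$, and take a periodic orbit with one collision per period. We first show that it is a frozen planet orbit.

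By (10), $\rho$ has exactly one critical point between consecutive collisions. It is a maximum $\rho_0$, and we place it at $t=0$. The two halves $q_\pm(t)=q(\pm t)$, $t\ge0$, both solve (1) and have $\ell_\pm>0$ for $t>0$. Parametrize them by $\rho\in[0,\rho_0]$. Periodicity gives
$$
y_+=y_-\quad\text{and}\quad \dot y_+=-\dot y_-\qquad\text{at }\rho=0. \tag{12}
$$

Suppose $\dot y(0)\ne0$, say $\dot y_+(0)>0$. Then $y_+>y_-$ just below $\rho_0$. Let $\rho_1\in[0,\rho_0)$ be the largest value below $\rho_0$ at which $y_+=y_-$. Integrating the second identity in (11) gives, at $\rho_1$,
$$
\dot y_+^2-\dot y_-^2=\int_{\rho_1}^{\rho_0}\frac4{(1-\rho)^3}\Big(\frac1{y_-}-\frac1{y_+}\Big)d\rho>0 .
$$
By (12), $\rho_1>0$. The first identity in (11) then gives $\ell_+>\ell_-$ at $\rho_1$.

At $\rho_1$ the two halves have the same position. Strict concavity of $x$ gives $\dot x_\pm<0$ there, and conservation of energy gives $|\dot x_+|<|\dot x_-|$.

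Also $d(y_+-y_-)/d\rho\ge0$ at $\rho_1$. Since $dy/d\rho=-y^2\dot y/\ell$ and $\ell=x\dot y+y|\dot x|$, this inequality reads
$$
\dot y_+|\dot x_-|\le\dot y_-|\dot x_+| .
$$
The left side has strictly larger absolute value, so $\dot y_+<0$. Hence $\dot y_+<\dot y_-$. Together with $|\dot x_+|<|\dot x_-|$, this gives $\ell_+<\ell_-$, a contradiction.

Therefore $\dot y(0)=0$, and $\ell(0)=0$ gives $\dot x(0)=0$. The two halves coincide, and (12) gives $V=0$. So the orbit is a frozen planet orbit.

Integrating the virial identity $\frac d{dt}(q\cdot\dot q)=\frac12|\dot q|^2+E$ over $[0,T]$ shows that $E<0$. The scaling $q\mapsto\lambda^2q(t/\lambda^3)$ sends $(T,E)$ to $(\lambda^3T,\lambda^{-2}E)$. Theorem A gives exactly one orbit for each $T$, and hence exactly one for each $E<0$. ∎

### Bounds on the shape of $\Gamma$

Put $m=x_0/r_0$ and $\kappa=m^2/Z$. Both are invariant under scaling.

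**Lemma 6.** *For $Z>1$ we have $\ddot y(0)>0$, $\dot y>0$ on $(0,T)$, and $\sqrt Z-1<m\le Z-1$. If also $Z\le3$, then*
$$
\kappa\le\tfrac23,\qquad m^3/Z<1. \tag{13}
$$

*Proof.* On $(0,T)$ the function $v=\dot y$ satisfies $\ddot v=A_2v-B\dot r<A_2v$, with $A_2>0$. If $v\le0$ and $\dot v\le0$ at some time in $[0,T)$, comparison gives $v(T)<0$, which is impossible. Applied at $t=0$ and at a first interior zero of $v$, this proves the first two assertions. The inequality $\ddot y(0)>0$ says that $(1+m)^2>Z$.

The variable $w=x/r=\rho/(1-\rho)$ decreases from $m$ to $0$. By (10),
$$
0=\int_0^T\ddot y\,dt=\int_0^m\psi(w)\frac{dw}{\ell},\qquad \psi(w)=1-\frac Z{(1+w)^2}.
$$
The function $\psi$ changes sign once, from negative to positive. Consequently
$$
\int_0^m\psi\,\nu\,dw\le0\quad\text{for every integrable weight }\nu>0\text{ with }\ell\nu\text{ nonincreasing in }w. \tag{14}
$$
By (10), the weight $\nu=1$ is allowed. It gives $m\le Z-1$.

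Now let $Z\le3$. Then $\rho\le2/3$ and $Z(1-\rho)\ge1$ along $\Gamma$. By (11),
$$
\ell^2=2\int_w^my\,\Psi\,dw,\qquad \Psi=Z(\rho^{-2}-\rho)(1-\rho)^2+1+\rho .
$$
Here $d\Psi/d\rho\le1-2Z(1-\rho)(\rho^{-2}-\rho)<0$. Since $y$ also decreases with $w$, so does the average $\ell^2/(m-w)$. Thus (14) applies with $\nu=(m-w)^{-1/2}$. Substituting $w=m(1-s^2)$ and using $\rho_0=m/(1+m)$, we obtain
$$
\frac{(1+m)^2}{Z}\le\int_0^1\frac{ds}{(1-\rho_0s^2)^2}=\sum_{n\ge0}\frac{n+1}{2n+1}\rho_0^n\le1+\frac{2m}3 .
$$
So $Z\ge3(1+m)^2/(3+2m)$. The right side increases with $m$ and equals $3$ at $m=\sqrt2$. Hence $m\le\sqrt2$.

The same inequality gives $\kappa\le(\frac m{1+m})^2(1+\frac{2m}3)$. This bound increases with $m$ and equals $2/3$ at $m=\sqrt2$. Finally, $m^3/Z=m\kappa\le2\sqrt2/3<1$. ∎

## 5. Proof of Theorem C

### 5.1 Reduction to half a period

Let $L_i=\operatorname{Im}(\bar q_ip_i)$ and $J=L_1+L_2$. In the regularized energy level, the hypersurface $\operatorname{Re}(\bar z\eta)=0$ is transverse to $\Gamma$ at its rest state and at its collision state. We remove rotations by requiring $q_2$ to be real and positive. This defines local slices $\Sigma_0$ and $\Sigma_T$ at these two states.

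The function $J$ is a submersion on each slice. Following the flow and then rotating gives analytic symplectic maps between corresponding four-dimensional levels of $J$. At $J=0$, the symmetry under complex conjugation splits their linearizations along $\Gamma$ into collinear and transverse blocks.

In each block, and on both slices, we shall use canonical coordinates in which time reversal acts as $S=\operatorname{diag}(1,-1)$. Let
$$
N=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad ad-bc=1,
$$
be the block of the map from $\Sigma_0$ to $\Sigma_T$. By the standard factorization for reversible orbits, the block of the full return map is $M=SN^{-1}SN$. Hence
$$
\operatorname{tr}M=2+4bc=4ad-2. \tag{15}
$$

### 5.2 The collinear block

The collinear parts of $\Sigma_0$ and $\Sigma_T$ are given by $\dot x=0$ and $z=0$ respectively. On both, $(y,\dot y)$ are canonical coordinates. The columns of $N$ are the vectors $(\hat Y,\hat V)$ of the Jacobi fields with initial data
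$$
u^e(0)=(\epsilon,1),\quad \dot u^e(0)=0;\qquad u^o(0)=0,\quad \dot u^o(0)=(0,1).
$$
Here $\epsilon=\ddot y(0)/|\ddot x(0)|>0$. Both fields have zero energy variation $\dot q\cdot\dot u-\ddot q\cdot u$. Since $V=0$, formula (6) gives $a=u_2^e(T)$ and $b=u^o_2(T)$.

**$c<0$ for all $Z>1$.** By scaling, the variation $(x_0,y_0)$ of the rest position has $\hat\tau=3T/2$ and $\hat V=0$. Taking its determinant with the variation $(\epsilon,1)$ gives
$$
\tfrac32Tc=D\,(x_0-\epsilon y_0).
$$
At $t=0$ we have $q\cdot\ddot q=E$, so $x_0-\epsilon y_0=-E/|\ddot x(0)|>0$. Proposition 4 gives $c<0$.

**$b>0$ for all $Z>1$.** For $u=u^o$, define on $(0,T)$
$$
\gamma=\frac{u_2}{\dot y}-\frac{u_1}{\dot x},\qquad p=\dot y\dot u_2-\ddot yu_2=-(\dot x\dot u_1-\ddot xu_1).
$$
Since $\dot q$ also solves (5),
$$
\dot\gamma=(\dot x^{-2}+\dot y^{-2})\,p,\qquad\dot p=B|\dot x|\dot y\,\gamma .
$$
Initially $\gamma(0^+)=1/\ddot y(0)>0$ and $p(0)=0$. The coefficients are positive by Lemma 6, so both functions are positive and increasing on $(0,T)$. Thus
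$$
0<p(T)=-\ddot y(T)\,b=(Z-1)b/Y^2 .
$$

**$d>0$ for all $Z>1$.** The field $\dot q$ has $(\hat\tau,\hat Y,\hat V)=(-1,0,0)$ and vanishes at $t=0$. Adding a suitable multiple of it to $u^o$ gives a Jacobi field $u$ with $u(0)=0$ and $(\hat\tau,\hat Y,\hat V)=(0,b,d)$. By Lemmas 1 and 2 and the Cauchy–Schwarz inequality,
$$
bd\ \ge\ \limsup_n\, u(t_n)\cdot\dot u(t_n)=\limsup_nQ_{t_n}(u)\ \ge\ \frac12\int_0^T\dot\sigma^2\ \ge\ \frac{b^2}{2T}.
$$

**$a>0$ for $1<Z\le3$.** Put $\omega^2=2/r_0^3$, so that $B\le\omega^2$. Since $\dot x^2\ge2Z(1/x-1/x_0)$, the time $T$ is at most the Kepler fall time $\pi\sqrt{x_0^3/(8Z)}$. By (13),
$$
\omega T\le\tfrac\pi2\sqrt{m^3/Z}<\tfrac\pi2 .
$$
As long as both components of $u^e$ are positive, (5) gives $\ddot u^e_i\ge-\omega^2u^e_i$. Hence $u_i^e/\cos\omega t$ is nondecreasing. Both components therefore stay positive, and
$$
a\ge\cos\big(\tfrac\pi2\sqrt{m^3/Z}\big)>0. \tag{16}
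$$
By (15), these four signs prove parts 1 and 2 for $M_\parallel$.

### 5.3 The transverse block

For a transverse variation, let $\theta$, $L$ and $j$ be the variations of $\arg q_1-\arg q_2$, $L_1$ and $J$. Then $j$ is constant. Put
$$
k=\frac{xy}{r^3},\qquad P=-\frac{\dot x+\dot y}Z .
$$
We have $P(0)=0$, $\dot P=x^{-2}+y^{-2}$, and $0<P\le|\dot x|/Z$ on $(0,T)$. Linearizing the angular equations of motion gives
$$
\dot\theta=\dot PL-j/y^2,\qquad \dot L=k\theta. \tag{17}
$$

The angle $\theta$ can blow up at the collision. We replace it using the Runge–Lenz vectors
$$
\Lambda_n=\frac{q_n}{|q_n|}+\frac{iL_np_n}Z,\qquad n=1,2.
$$
They are analytic in the regularized variables. Indeed,
$$
Z\Lambda_1=\frac{\eta^2}8-E_1z^2,\qquad E_1=E-\frac{|p_2|^2}2+\frac Z{|q_2|}-\frac1{|q_2-z^2|}.
$$
The variation of $\operatorname{Im}(\Lambda_1-\Lambda_2)$ is
$$
C=\theta-PL-j\dot y/Z. \tag{18}
$$
Thus $C$ and $L$ extend continuously to the collision. Both vanish on the flow direction and on the rotation direction. Under time reversal, $C$ is even and $L$ is odd.

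Now let $j=0$. On $\Sigma_0$, the coordinates $(C,L)=(\theta,L)$ are canonical. At the collision state $\eta^2=8Z$, and on $\Sigma_T$
$$
C=\frac{\eta}{4Z}\operatorname{Im}d\eta,\qquad L=-\frac\eta2\operatorname{Im}dz .
$$
So they are canonical there too. They satisfy
$$
\dot C=-Pk\theta,\qquad \dot L=k\theta,\qquad\theta=C+PL. \tag{19}
$$

The columns of $N$ are the values at $T$ of the solutions $(C^e,L^e)$ and $(C^o,L^o)$ that start at $(1,0)$ and $(0,1)$. By (17), both solutions have $\theta>0$ and $L>0$ on $(0,T)$. By (19), $C$ strictly decreases and $L$ strictly increases. Therefore
$$
b<0,\qquad c>0,\qquad d>0 \tag{20}
$$
for every $Z>1$. This completes part 1. By (15), parts 2 and 3 now depend only on the sign of $a=C^e(T)$.

**$a>0$ for $1<Z\le3$.** Set $I_n=\int_0^TP^nk\,dt$ for $n=0,1,2$. Since $C^e\le1$, we have $\dot L^e\le k+PkL^e$. Gronwall's inequality gives $L^e\le e^{I_1}I_0$, and hence
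$$
a\ge1-I_1-e^{I_1}I_0I_2. \tag{21}
$$

Define $s\in[0,1]$ by $ms=x/(y_0-x)$. Since $y\ge y_0$,
$$
k\,|dx|\le\frac{xy_0}{(y_0-x)^3}|dx|=m^2s\,|ds| .
$$
Moreover,
$$
\dot x^2=2Z\Big(\frac1x-\frac1{x_0}\Big)+2\int_x^{x_0}\frac{dx}{r^2}.
$$
The first term equals $\beta^2(1-s)/s$, where $\beta^2=2Z/(my_0)$. The second is nonnegative and at most $2m(1-s)/y_0=\kappa\beta^2(1-s)$. Hence
$$
\beta\sqrt{\frac{1-s}s}\le|\dot x|\le\beta\sqrt{1+\kappa}\,\sqrt{\frac{1-s}s}.
$$
Using $P\le|\dot x|/Z$, we obtain $I_1\le\kappa/2$ and
$$
I_0\le\frac{m^2}\beta\int_0^1\frac{s^{3/2}\,ds}{\sqrt{1-s}}=\frac{3\pi m^2}{8\beta},\qquad
I_2\le\frac{m^2\beta\sqrt{1+\kappa}}{Z^2}\int_0^1\sqrt{s(1-s)}\,ds=\frac{\pi m^2\beta\sqrt{1+\kappa}}{8Z^2}.
$$
By (13), $I_1\le1/3$ and
$$
I_0I_2\le\frac{3\pi^2}{64}\kappa^2\sqrt{1+\kappa}\le\frac{\pi^2}{48}\sqrt{\frac53}<\frac13 .
$$
Since $e^{1/3}<3/2$, inequality (21) gives $a>1/6$. This completes part 2.

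**$a<0$ for large $Z$.** Scale so that $r_0=1$ and $x_0=m$, and let $Z\to\infty$. By Lemma 6, $m\to\infty$ and $Z/m^2$ stays bounded. Both accelerations are therefore uniformly bounded while $x\ge m/2$.

It follows that $T\to\infty$, and that $x-m$ and $y-m$ stay bounded on bounded time intervals. On such intervals $Z(x^{-2}-y^{-2})\to0$ and $m^2P/2\to t$. By (3), $r$ converges locally uniformly to the solution of
$$
\ddot R=2/R^2,\qquad R(0)=1,\qquad\dot R(0)=0 .
$$

By (17), $(\theta^e,2L^e/m^2)$ converges to $(\vartheta,\dot\vartheta)$, where $\ddot\vartheta=2\vartheta/R^3$, $\vartheta(0)=1$ and $\dot\vartheta(0)=0$. This solution is $\vartheta=R$. Thus, for each fixed $t$,
$$
C^e(t)\to R-t\dot R=1-\int_0^t\frac{2s}{R(s)^2}\,ds .
$$
Since $\dot R^2=4(1-1/R)$, we have $R(s)\le1+2s$. The right side is therefore negative for some fixed $t$. As $C^e$ is decreasing, $a<0$ for all large $Z$. This proves part 3.

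### 5.4 Nonlinear stability

We use the following case of a theorem of Rüssmann [8]:

> A fixed point of a real-analytic area-preserving local map of the plane, with eigenvalues $e^{\pm2\pi i\nu}$ and $\nu$ Diophantine, is Lyapunov stable.

By Theorem B, part 1 and the implicit function theorem, $\operatorname{tr}M_\parallel$ is analytic in $Z\in(1,\infty)$. We show that it is not constant. Here $a$ and $d$ again denote entries of the collinear block.

Let $Z\downarrow1$, and scale so that $x_0=1$. Then $m\to0$ and $y_0\to\infty$ by Lemma 6. In the variables $(x,y-y_0)$, the equations depend smoothly on the parameters $(Z,1/y_0)$ near $(1,0)$. At $(1,0)$ they describe a Kepler fall and an independent free particle. The proof of Lemma 1, with these parameters included, gives $d=\partial V/\partial\dot y(0)\to1$.

By (16), $\liminf a\ge1$. So (15) and part 1 give $\operatorname{tr}M_\parallel\to2$, while $\operatorname{tr}M_\parallel<2$ for each $Z>1$.

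By part 2, we can therefore write $\operatorname{tr}M_\parallel=2\cos2\pi\nu(Z)$ on $(1,3]$, with $\nu$ analytic and nonconstant. Hence $\nu(Z)$ is Diophantine for almost every $Z$. Rüssmann's theorem, applied to the collinear return map, proves part 4. ∎

## 6. Proof of Theorem D

By Theorem C(1) and the implicit function theorem, the return map on $\Sigma_0\cap\{J=j\}$ has a locally unique fixed point for small $j$. It depends analytically on $j$. The corresponding orbit $\Gamma_j$ closes up to a rotation through an analytic angle $\Theta(j)$, with $\Theta(0)=0$. It is therefore periodic in a uniformly rotating frame.

Either $\Theta\equiv0$ or $\Theta$ is nonconstant. In both cases $\Theta(j)\in2\pi\mathbb Q$ for a dense set of $j$. For these $j$ the orbit is periodic in the inertial frame.

The involution $(q,p)\mapsto(\bar q,-\bar p)$ preserves $J$ and both slices, and conjugates each return map to its inverse. By local uniqueness, it fixes the points that represent $\Gamma_j$ on $\Sigma_0$ and on $\Sigma_T$. This proves the symmetry. The involution sends $\Lambda_n$ to $\bar\Lambda_n$, so $\operatorname{Im}(\Lambda_1-\Lambda_2)=0$ at both points.

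It remains to exclude collisions. Differentiate the family at $j=0$. The transverse part of the derivative solves (17) with angular momentum variation $1$, and it satisfies $C(0)=C(T)=0$. Pair it with the solution $(\theta^o,L^o)$ of Section 5.3 by setting
$$
W=\theta L^o-\theta^oL=CL^o-C^oL+\dot yL^o/Z .
$$
The second equality follows from (18). By (17), $\dot W=-L^o/y^2<0$. Since $W(0)=0$ and $W(T)=-C^o(T)L(T)$, we conclude that $L(T)\neq0$.

Consequently, at the point of $\Gamma_j$ on $\Sigma_T$,
$$
L_1=L(T)\,j+O(j^2)\ne0\qquad\text{for small }j\ne0 .
$$
Near $\Gamma$, the only possible collision is $z=0$. Up to rotation, such a state lies on $\Sigma_T$, and it has $L_1=\frac12\operatorname{Im}(\bar z\eta)=0$. Hence $\Gamma_j$ has no collisions for small $j\ne0$. ∎
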